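# Exact thresholds, a canted phase, and alternating transition order in the nanomechanically induced self-organization of a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-component Bose-Einstein condensate coupled by light to a damped nanomembrane forms a density wave above a critical coupling. The location and order of this transition have so far been obtained from mean-field numerics on a single period. We derive energy inequalities that hold for all complex condensate wave functions on any number of periods. In an explicit central part of the miscible interval of transition frequencies, they give the threshold in closed form and prove that the transition is continuous. When the Raman coupling dominates, the threshold is independent of the transition frequency, and the ordered state breaks time reversal through a canted relative phase. If both atom-membrane couplings are nonzero, the transition is discontinuous near both edges of the miscible interval and at large positive detuning, but continuous at large negative detuning. Its order therefore changes at least three times, and at least five times for weak density coupling.

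## I. Introduction

Light can mediate interactions of infinite range between ultracold atoms and drive them into spatial order. The standard example is the self-organization of a Bose-Einstein condensate (BEC) in a pumped optical cavity [1–3]. Since the system is driven and lossy, the onset of order is a nonequilibrium quantum phase transition (NQPT).

In hybrid atom-optomechanical systems, a mechanical oscillator takes over the role of the cavity mode. Light can couple a nanomembrane to the motion of distant atoms or to their internal states [4,5]. For atoms in an optical lattice, Mann *et al.* predicted an NQPT in the first scheme [6] and an NQPT of tunable order in the second [7].

Radonjić, Mixa, Pelster, and Thorwart [8] removed the lattice. By imaginary-time propagation on one period, they found a transition from a uniform BEC to a self-organized density wave. They reported that it can have either order within an interval of atomic transition frequencies and is discontinuous outside it. No formula for the threshold was given. Linear stability analysis alone cannot supply one, since a distant state may undercut the uniform BEC before it becomes unstable.

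In this work, we treat the same mean-field model by global bounds on its energy. They yield exact thresholds, reveal an additional ordered phase, and show that the order of the transition alternates with the transition frequency. Section II introduces the model. Section III determines the stability limit of the homogeneous states and gives two tests for the order. Section IV contains the five main results. In Sec. V we evaluate them for the parameters of Ref. [8] and discuss earlier work and open questions.

## II. Model and equations of motion

We use the mean-field model of Ref. [8], with $\hbar=1$. The atoms have internal states $|\pm\rangle$ with splitting $\Omega_{\rm a}$, recoil frequency $\omega_{\rm R}$, and contact interactions $g_{\nu\nu'}$. The membrane has frequency $\Omega_{\rm m}$ and damping rate $\Gamma_{\rm m}$. It couples to the density of $|+\rangle$ with strength $\lambda_{\rm ex}$ and to Raman transitions with strength $\lambda$. The atom number $N$ and both couplings are the per-period quantities of Ref. [8].

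We shift $z$ by $\pi/4$, so that the mode function is $c=\cos2z$, and place the atoms on a ring of length $\ell\pi$ with any integer $\ell\ge1$. Brackets denote spatial averages. The spinor $\psi=(\psi_+,\psi_-)$ is an arbitrary complex $H^1$ function with $\langle|\psi|^2\rangle=1$, and $\rho=(|\psi_+|^2,|\psi_-|^2)$. The energy per atom, in units of $\omega_{\rm R}$, is $e_0-P^2$, where

$$
e_0=K+\frac{\Omega_{\rm a}}{2\omega_{\rm R}}\langle\rho_+-\rho_-\rangle+\tfrac12\langle\rho\cdot U\rho\rangle,\qquad K=\langle|\psi'|^2\rangle,\qquad P=\langle c\,\psi^\dagger A\psi\rangle . \tag{1}
$$

Here $U$ has entries $u_{\nu\nu'}=Ng_{\nu\nu'}/(\pi\omega_{\rm R})$, and

$$
A=\begin{pmatrix}a&b\\ b&0\end{pmatrix},\qquad (a,b)=\sqrt{\frac{N\kappa}{\omega_{\rm R}}}\Big(\lambda_{\rm ex},\frac\lambda2\Big),\qquad \kappa=\frac{\Omega_{\rm m}}{\Omega_{\rm m}^2+\Gamma_{\rm m}^2}. \tag{2}
$$

As in Ref. [8], $U$ is positive definite and $u_{+-}<0$. The signs of the couplings can be absorbed, and we take $a\ge0$, $b>0$.

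Write the membrane amplitude as ${\rm Re}\,\alpha=\sqrt{\kappa\omega_{\rm R}}\,x$, and let $\omega^2=\Omega_{\rm m}^2+\Gamma_{\rm m}^2$. The equations of motion are

$$
i\dot\psi=\omega_{\rm R}\Big[-\partial_z^2+\frac{\Omega_{\rm a}}{2\omega_{\rm R}}\sigma_z+{\rm diag}(U\rho)-2xcA\Big]\psi,\qquad \ddot x+2\Gamma_{\rm m}\dot x+\omega^2(x-P)=0. \tag{3}
$$

The quantity $e_0-P^2+(x-P)^2+\dot x^2/\omega^2$ has time derivative $-4\Gamma_{\rm m}\dot x^2/\omega^2$. The ground steady states (GSSs), defined as the minimizers of $e_0-P^2$, thus minimize a Lyapunov function of the full damped dynamics. Their membrane displacement is $x=P$.

Both couplings are proportional to the laser intensity, and their ratio is fixed by atomic dipole moments [8]. We therefore fix $A$ and study $e_0-JP^2$ as $J>0$ increases.

Hard-wall states are admissible on the ring, and our periodic trial states can be cut off near the walls at a cost $O(1/\ell)$. The bounds below therefore also apply to the large box of Ref. [8], up to that error. Constants $C,\theta>0$ may change from line to line and are independent of $\ell$.

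## III. Homogeneous ground steady states and their stability

Let $\delta\Omega_{\rm a}=\Omega_{\rm a}-N(g_{--}-g_{++})/(2\pi)$ be the relative detuning of Ref. [8], and set

$$
\delta=\delta\Omega_{\rm a}/\omega_{\rm R},\qquad u_s=u_{++}+u_{--}-2u_{+-},\qquad \Delta=\max(|\delta|-u_s/2,\,0),\qquad D=4+\Delta .
$$

In the *miscible interval* $|\delta|<u_s/2$, the homogeneous state has populations $n_\pm=\frac12\mp\delta/u_s$ and an arbitrary relative phase. For $\delta\le-u_s/2$ only $|+\rangle$ is occupied, and for $\delta\ge u_s/2$ only $|-\rangle$. In these two cases $\Pi$ denotes the projector on the empty state, whose gap is $\Delta$. In the miscible interval we set $\Pi=0$.

Define $Q=K+\Delta\langle\psi^\dagger\Pi\psi\rangle$, $s=\langle\rho_+\rangle-n_+$, and the two-component vector $m=\langle c\rho\rangle$. The excess of $e_0$ over its homogeneous value is

$$
E=Q+\tfrac12\langle(\rho-n)\cdot U(\rho-n)\rangle\ \ge\ Q+\tfrac12u_ss^2+m\cdot Um , \tag{4}
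$$

where the last step is Bessel's inequality. The true threshold is

$$
J_c=\inf_{P\ne0}E/P^2 . \tag{5}
$$

For $J<J_c$ every GSS is homogeneous, and for $J>J_c$ every GSS has $P\neq0$. The transition is *continuous* if $P\to0$ as $J\downarrow J_c$, and *discontinuous* if $|P|$ stays bounded away from zero.

To bound $P$, choose any $w\in\mathbb R^2$ and write

$$
P=M+w\cdot m,\qquad M=\langle c\,\psi^\dagger B\psi\rangle,\qquad B=A-{\rm diag}\,w .
$$

Cut the ring at the multiples of $\pi/2$ into $2\ell$ cells. On each cell, $1$ and $\sqrt2\cos2jz$ with $j\geq1$ form the orthonormal Neumann basis. Collect the $j$th coefficients of $\psi$ from all cells, divided by $\sqrt{2\ell}$, into a vector $f_j$. Then

$$
K=\sum_j4j^2|f_j|^2,\qquad M=\sqrt2\,{\rm Re}\,f_0^\dagger Bf_1+\sum_{j\ge1}{\rm Re}\,f_j^\dagger Bf_{j+1}. \tag{6}
$$

Put $L=4+\Delta\Pi$ and $\gamma=\langle\psi\psi^\dagger\rangle$. Since $\sum_{j\ge1}f_j^\dagger Lf_j\le Q$, the Cauchy-Schwarz inequality gives $M^2\le2\,{\rm Tr}(\gamma BL^{-1}B)\,Q$. Likewise $(w\cdot m)^2\le(w\cdot U^{-1}w)(m\cdot Um)$. Combining the two bounds yields

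$$
P^2\le X(\gamma,w)\,E,\qquad X(\gamma,w)=2\,{\rm Tr}(\gamma BL^{-1}B)+w\cdot U^{-1}w . \tag{7}
$$

The normalization of $\psi$ was not used, so Eq. (7) also holds in each cell separately.

A homogeneous state is a spinor $\xi=(\sqrt{n_+},\sqrt{n_-}e^{i\varphi})$. It enters $X$ through the real matrix $\gamma_g={\rm Re}\,\xi\xi^\dagger$, whose off-diagonal entry is $g=\sqrt{n_+n_-}\cos\varphi$. We define

$$
\chi(g)=\min_wX(\gamma_g,w),\qquad \chi=\max_{|g|\le\sqrt{n_+n_-}}\chi(g),\qquad J_s=1/\chi .
$$

The minimizer $w$ is unique and obeys $(U^{-1}w)_\nu=2\,{\rm Re}\,\xi_\nu^*(L^{-1}B\xi)_\nu$. With this $w$, consider the trial state

$$
\psi\propto\xi+2xc\,L^{-1}B\xi . \tag{8}
$$

It has $m=xU^{-1}w+O(x^3)$, and hence

$$
P=\chi(g)x+O(x^3),\qquad E=\chi(g)x^2+O(x^4). \tag{9}
$$

Thus $J_c\le J_s$, and Eq. (14) below identifies $J_s$ as the stability limit. The function $\chi$ is continuous in $\delta$.

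Outside the miscible interval, the minimization gives

$$
\chi=\frac{a^2}{2+u_{++}}+\frac{2b^2}{D}\quad(\delta\le-u_s/2),\qquad\qquad \chi=\frac{2b^2}{D}\quad(\delta\ge u_s/2). \tag{10}
$$

The minimizers are $w=a(u_{++},u_{+-})/(2+u_{++})$ and $w=0$, respectively.

Inside the interval, completing the squares in $B_{++}$ and $B_{--}$ gives

$$
\chi(g)=\frac{b^2}2\Big(1-\frac{g^2}{n_+n_-}\Big)+v\cdot\big[U+{\rm diag}(2/n_\nu)\big]^{-1}v,\qquad v=\Big(a+\frac{bg}{n_+},\frac{bg}{n_-}\Big). \tag{11}
$$

Because $U>0$, this quadratic in $g$ is strictly concave. Its derivative is $\partial_gX=b\,{\rm Tr}B$, so its vertex lies where ${\rm Tr}B=0$. With $Z=\det U+2(u_{++}+u_{--}+2u_{+-})$, the vertex is

$$
g_*=\frac{2a\,(2+n_-u_{--}-n_+u_{+-})}{bZ},\qquad \chi(g_*)=\frac{b^2}2+\frac{2+u_{--}}{Z}\,a^2 . \tag{12}
$$

To check this, take $w=U\bar m$ with $\bar m=(a/Z)(2+u_{--},\,2-u_{+-})$. Then $B_{++}=-B_{--}=2a(u_{--}+u_{+-})/Z$, and the minimum condition $2\bar m_\nu=n_\nu B_{\nu\nu}+bg$ holds at $g=g_*$. Consequently

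$$
\chi=\chi\big(\min\{g_*,\sqrt{n_+n_-}\}\big). \tag{13}
$$

The optimal $B$ has ${\rm Tr}B=0$ in the first case and ${\rm Tr}B\ge0$ in the second.

Two tests now decide the order of the transition.

*Test I. If $J_c<J_s$, the transition is discontinuous.* By Eq. (4), $|s|\le C\sqrt E$, so ${\rm Re}\,\gamma$ lies within $CE^{1/4}$ of some admissible $\gamma_g$. Using the minimizer for that $g$ in Eq. (7) gives

$$
P^2\le(\chi+CE^{1/4})E . \tag{14}
$$

For $J_c<J<J_s$, a GSS has $E<JP^2$, hence $CE^{1/4}>1/J-\chi$. Therefore $P^2>E/J$ stays away from zero as $J\downarrow J_c$.

*Test II. Suppose that all states obey*

$$
P^2\le\chi E-\theta P^4 . \tag{15}
$$

*Then $J_c=J_s$, the transition is continuous, and $|P|$ lies between two constant multiples of $(J-J_c)^{1/2}$ near threshold.* Equality of the thresholds is immediate. For a GSS, $E\le JP^2$ gives $P^2\le(\chi J-1)/\theta$. Conversely, Eq. (9) shows that its energy is at most $-C(J-J_s)^2$, while Eq. (15) shows that it is at least $-(J-J_s)P^2$.

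## IV. Phase transitions to the self-organized ground steady state

We begin in the miscible interval. For the optimal $B$, define

$$
\Phi(y)=yB_{++}^2+(1-y)B_{--}^2+b^2+2b\,({\rm Tr}B)\sqrt{y(1-y)},\qquad \beta=\Phi(n_+),\quad\beta'=\Phi'(n_+).
$$

This function is positive and concave on $[0,1]$, and $\chi=\beta/2+w\cdot U^{-1}w$.

**Result 1 (exact threshold).** *If $4\beta'^2<u_s\beta^2$, then Eq. (15) holds. The transition is then continuous, and $J_c=1/\chi$ is given by Eqs. (11)–(13). The condition is met for every ratio $\lambda_{\rm ex}/\lambda$ when*

$$
|\delta|<\tfrac12u_s-2\sqrt{u_s}. \tag{16}
$$

The proof keeps a saturation term that Eq. (7) discards. For a normalized scalar function, let $k=\sum_{j\ge1}|f_j|^2\le\min(K/4,1)$. The expansion (6) and the Cauchy-Schwarz inequality give

$$
\langle c|\psi|^2\rangle^2\le(2|f_0|^2+k)k=(2-k)k\le h(K),\qquad h(K)=\frac{K_0}2-\frac{K_0^2}{16},\quad K_0=\min(K,4).
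$$

The function $h$ is concave. Decompose a spinor in the eigenbasis of $B$, with eigenvalues $B_i$, weights $p_i$, and kinetic energies $K_i$. Then $|M|\le\sum_i|B_i|\,p_i\sqrt{h(K_i/p_i)}$, and the Cauchy-Schwarz and Jensen inequalities yield

$$
M^2\le\langle\psi^\dagger B^2\psi\rangle\,h(K). \tag{17}
$$

Since $|\gamma_{+-}|^2\le\gamma_{++}\gamma_{--}$, we have $\langle\psi^\dagger B^2\psi\rangle\le\Phi(n_++s)\le\beta+\beta's$. Therefore

$$
\frac{2M^2}{\beta}\le K-\frac{K_0^2}8+\frac{K_0|\beta's|}{\beta}\le K+\tfrac12u_ss^2-\theta_0K_0^2,\qquad \theta_0=\frac18-\frac{\beta'^2}{2u_s\beta^2}>0 .
$$

One more application of the Cauchy-Schwarz inequality, together with Eq. (4), gives

$$
P^2\le\chi\big(2M^2/\beta+m\cdot Um\big)\le\chi\,(E-\theta_0K_0^2).
$$

Equation (17) with $B$ replaced by $A$ gives $K_0\ge2P^2/\|A\|^2$, which proves Eq. (15).

Finally, concavity and $\Phi(0),\Phi(1)>0$ imply $-\beta/n_-\le\beta'\le\beta/n_+$. The condition therefore holds when $\min(n_+,n_-)>2/\sqrt{u_s}$, which is Eq. (16). ∎

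When the vertex $g_*$ is admissible, the ordered state differs qualitatively from the real density wave of Ref. [8].

**Result 2 (plateau and canted phase).** *On the interval of detunings where $g_*<\sqrt{n_+n_-}$, the transition is continuous and occurs at the detuning-independent value*

$$
\frac1{J_c}=\frac{N\kappa}{\omega_{\rm R}}\Big[\frac{\lambda^2}8+\frac{2+u_{--}}{Z}\lambda_{\rm ex}^2\Big]. \tag{18}
$$

*As $J\downarrow J_c$, every GSS satisfies, uniformly in $\ell$,*

$$
\big\langle|{\rm Re}\,\psi_+^*\psi_--g_*|\big\rangle\to0,\qquad \Big\langle\Big|\,|{\rm Im}\,\psi_+^*\psi_-|-\sqrt{n_+n_--g_*^2}\,\Big|\Big\rangle\to0 . \tag{19}
$$

*The relative phase thus locks at $\cos\varphi=g_*/\sqrt{n_+n_-}$, and the GSS breaks time reversal.*

Here ${\rm Tr}B=0$, so $\Phi$ is constant and $\beta'=0$. Result 1 gives Eq. (18), and along the GSSs $E<JP^2\to0$.

For Eq. (19), we apply Eq. (7) in each cell $i$. Let $g_i$ be the admissible value closest to the cell average of ${\rm Re}\,\psi_+^*\psi_-$, and use the minimizer $w$ for $g_i$. Then

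$$
P_i^2\le[\chi(g_i)+Cr_i]E_i,\qquad r_i=\|{\rm Re}\,\gamma_i-\gamma_{g_i}\| .
$$

The mean of $r_i$ over the cells tends to zero, because $\langle|\rho-n|^2\rangle\le CE$. The Cauchy-Schwarz inequality over the cells and $P^2>E/J$ then show that the mean of $\chi(g_i)$ is at least $1/J-o(1)$. By strict concavity, the mean of $(g_i-g_*)^2$ tends to zero.

The Poincaré inequality in each cell bounds the mean deviation of $\psi\psi^\dagger$ from its cell averages by $C\sqrt K$. This proves the first limit. The second follows from $|\psi_+^*\psi_-|^2=\rho_+\rho_-$ and $\rho\to n$ in mean square. ∎

Such a state cannot be made real by a global phase, and it carries currents. The stationary equation gives, for $j_\nu={\rm Im}\,\psi_\nu^*\psi_\nu'$,

$$
j_+'=-j_-'=-2JPb\,\cos(2z)\,{\rm Im}\,\psi_+^*\psi_- .
$$

The two components therefore support a spatially modulated counterflow.

We next turn to the edges of the miscible interval, where the relative phase ceases to exist.

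**Result 3 (first-order edges).** *If $\lambda_{\rm ex}\neq0$, the transition is discontinuous in open neighborhoods of both edges $\delta=\pm u_s/2$.*

At an edge $\Delta=0$. Let $\xi_\eta$ have amplitude $\eta>0$ in the empty state and $\sqrt{1-\eta^2}$ in the occupied one. The minimum $\chi_\eta=\min_wX(\xi_\eta\xi_\eta^\dagger,w)$ is smooth in $\eta$, and

$$
\chi_\eta=\chi+b\,({\rm Tr}B)\,\eta+O(\eta^2). \tag{20}
$$

The minimizers listed below Eq. (10) give ${\rm Tr}B=a$ at the upper edge and ${\rm Tr}B=a(2-u_{+-})/(2+u_{++})$ at the lower edge. Both values are positive.

Use the trial state (8) with $\xi=\xi_\eta$ and $x=\eta$. Shifting the populations by $O(\eta^2)$ costs only $O(\eta^4)$, so Eq. (9) holds with $\chi_\eta$ in place of $\chi(g)$. Hence

$$
E/P^2=1/\chi_\eta+O(\eta^2)<J_s
$$

for small $\eta$. For this fixed trial state, both sides are continuous in $\delta$. Thus $J_c<J_s$ near the edge, and Test I applies. ∎

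Equation (20) also shows that, for $a>0$, the maximum of $\chi$ over the closed miscible interval lies in its interior. The minimizer $w$ is unique and continuous in $n_+$, so the envelope theorem gives $d\chi/dn_+=\beta'/2$. Result 1 therefore holds near that maximum. A continuous window between the two edges always exists, even if the interval (16) is empty.

Outside the miscible interval we need a bound that retains the gap. Let $\tau=x^2$, and suppose that real symmetric $2\times2$ matrices $S,T$ satisfy $4+S-T>0$ and

$$
\tau B(16+S-T)^{-1}B\le T,\qquad 2\tau B(4+S-T)^{-1}B\le S . \tag{21}
$$

Completing squares gives, for $j\ge1$,

$$
2x\,{\rm Re}\,f_j^\dagger Bf_{j+1}\le f_j^\dagger Tf_j+f_{j+1}^\dagger(16+S-T)f_{j+1},
$$

and for the remaining term

$$
2\sqrt2\,x\,{\rm Re}\,f_0^\dagger Bf_1\le f_0^\dagger Sf_0+f_1^\dagger(4+S-T)f_1 .
$$

Summing and using Eq. (6), we obtain

$$
2xM\le K+\langle\psi^\dagger S\psi\rangle . \tag{22}
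$$

**Result 4 (negative detuning).** *If $\lambda_{\rm ex}\ne0$, the transition is continuous for all sufficiently negative $\delta$, with*

$$
\frac1{J_c}=\frac{a^2}{2+u_{++}}+\frac{2b^2}{4+\Delta}.
$$

The optimal $B$ is independent of $\Delta$, and $B_{++}=p=2a/(2+u_{++})>0$. Set

$$
\chi_B=\frac{p^2}2+\frac{2b^2}D,\qquad \tau_0=\frac{\|A\|^2(2+u_{++})^2}{a^4},\qquad \theta=\frac{p^4}{256+8p^2\tau_0}.
$$

For $0<\tau\le\tau_0$, choose $S=\Delta\Pi+\chi_B\tau-\theta\tau^2$ and $T=\frac\tau4{\rm diag}(p^2,b^2)$. Then $S-T\ge{\rm diag}(p^2\tau/8,\ \Delta-b^2\tau/4)$.

The first condition in Eq. (21) holds for large $\Delta$, because

$$
B(16+S-T)^{-1}B\le\tfrac18{\rm diag}(p^2,b^2)+O(1/\Delta).
$$

For the second, it suffices to prove positivity of

$$
G=S/\tau-2B\,{\rm diag}(4+p^2\tau/8,\ D-b^2\tau/4)^{-1}B .
$$

Uniformly in $\tau\le\tau_0$, its entries obey

$$
G_{++}=\tau\Big[\frac{p^4}{64+2p^2\tau}-\theta-O(\Delta^{-2})\Big]\ge\theta\tau,\qquad G_{--}\ge\frac\Delta\tau-O(1),\qquad G_{+-}=O(1).
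$$

Hence $\det G\ge\theta\Delta-O(1)>0$ for large $\Delta$.

Adding $2x\,w\cdot m\le m\cdot Um+x^2w\cdot U^{-1}w$ to Eq. (22) gives $2xP\le E+\chi x^2-\theta x^4$. The choice $x=P/\chi$ is allowed because $|P|\le\|A\|$, and it yields Eq. (15). ∎

At positive detuning the behavior is different.

**Result 5 (positive detuning).** *Let $\delta\ge u_s/2$ and fix $\ell$.*

*(a) The gaps $\Delta$ with $J_c=J_s$ form a bounded closed interval $I$, possibly empty. The transition is continuous in the interior of $I$ and discontinuous outside $I$. Moreover,*

$$
\lim_{\Delta\to\infty}\frac{J_c}{J_s}=\frac{2b^2}{a^2+4b^2}=\frac{\lambda^2}{2(\lambda^2+\lambda_{\rm ex}^2)}. \tag{23}
$$

*(b) A gap $\Delta>0$ lies outside $I$ whenever*

$$
\mathcal B=D+\frac{u_s}2+\frac{u_{++}}4-\frac{(D-u_{+-})^2}{4(8+u_{--})}-\frac{a^2D^2}{b^2}\Big[\frac1\Delta+\frac1{2(16+\Delta)}\Big]<0 . \tag{24}
$$

*(c) The transition is continuous for $0\le\Delta\le28$ if $\lambda_{\rm ex}=0$, and at $\Delta=4$ if $\lambda_{\rm ex}\le\lambda/5$.*

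For (a), note that $E$ is affine in $\Delta$ for each fixed $\psi$. By Eq. (5), $J_c$ is concave in $\Delta$, while $J_s=D/(2b^2)$ is affine. Thus $J_s-J_c$ is convex and nonnegative. It is also lower semicontinuous, so its zero set $I$ is a closed interval. Test I applies outside $I$.

Suppose that the transition is not continuous at an interior point of $I$. Compactness on the ring then supplies a state with $P\ne0$ and $E=J_sP^2$. For this state, $E-J_sP^2$ is affine in $\Delta$, nonnegative on $I$, and zero at an interior point. It therefore vanishes on all of $I$, and the same $\psi$ is a minimizer for every $\Delta\in I$. Subtracting two of its Euler-Lagrange equations gives

$$
\big[\Pi-(P/b^2)\,cA-\mu\big]\psi=0
$$

with a constant $\mu$. The determinant of this matrix is a quadratic in $c$ with leading coefficient $-P^2/b^2\neq0$. Hence $\psi=0$ almost everywhere, a contradiction.

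For the limit, put $y=\langle\rho_+\rangle$. Then $E\ge\Delta y$ and

$$
|P|\le ay+2b\sqrt{y(1-y)}\le\sqrt{(a^2+4b^2)\,y}. \tag{25}
$$

Conversely, take $\psi=f(z)(\sqrt y,\sqrt{1-y})$ with a fixed normalized periodic $f$ for which $\langle cf^2\rangle$ is close to 1. This state has $E=\Delta y+O(1)$, and a suitable $y$ brings it arbitrarily close to saturating Eq. (25). Thus $J_c/\Delta\to1/(a^2+4b^2)$. This proves Eq. (23) and shows that $I$ is bounded.

For (b), use

$$
\psi_+=\sqrt2\,\epsilon c+\epsilon^2(r_0+\sqrt2\,r_2\cos4z),\qquad \psi_-=\mathcal N+\sqrt2\,\epsilon^2r\cos4z ,
$$

where normalization gives $\mathcal N=1-\epsilon^2/2+O(\epsilon^4)$. Up to $o(\epsilon^4)$,

$$
\begin{aligned}
E&=D\epsilon^2+\epsilon^4\Big[\Delta r_0^2+(16+\Delta)r_2^2+(16+2u_{--})r^2+\sqrt2\,u_{+-}r+\frac{u_s}2+\frac{u_{++}}4\Big],\\
J_sP^2&=D\epsilon^2+D\epsilon^4\Big[-1+\sqrt2\,r+\frac ab\,(2r_0+\sqrt2\,r_2)\Big].
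\end{aligned}
$$

Minimizing the difference over $r_0,r_2,r$ gives $\mathcal B\epsilon^4$. Hence $\mathcal B<0$ implies $J_c<J_s$.

For (c), rescale $A$ so that $b^2=D/2$, which means $\chi=1$. Take $B=A$ and $S=\Delta\Pi+\tau$.

If $a=0$, choose $T={\rm diag}(\tau,\tau/2)$. The first condition in Eq. (21) holds for $D\le32$. The second reduces to $\tau^2-\Delta\tau+8\Delta\ge0$, which holds for $\Delta\le32$.

If $\Delta=4$ and $\lambda_{\rm ex}\le\lambda/5$, then $b^2=4$ and $a^2\le0.64$. Choose $T=\tau/2$. The first condition follows from the trace bound $(a^2+4)/20+1/4<1/2$. The second reduces to

$$
4a^2\le4+\tau-\frac{16\tau}{8+\tau},
$$

whose right side is at least $16\sqrt2-20>2.56$.

In both cases Eq. (22), with $x=P$, gives $P^2\le Q\le E-u_sy^2/2$. Equation (25) converts this into Eq. (15). ∎

We can now follow the order as $\delta$ increases at any fixed ratio $\lambda_{\rm ex}/\lambda>0$. The transition is continuous at large negative detuning, discontinuous at the lower edge, continuous in part of the miscible interval, and discontinuous at the upper edge. If $\lambda_{\rm ex}\le\lambda/5$, it is continuous again at $\Delta=4$ before becoming discontinuous for all large $\delta$. The order thus changes at least three times in general and at least five times in the latter case.

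For $\lambda_{\rm ex}=0$, the plateau of Result 2 covers the whole miscible interval, and Result 5 applies on both sides after exchanging $+$ and $-$. The order then changes exactly once on each side, at a gap $\Delta_*$ between 28 and the positive zero of $\mathcal B$. These bounds merge at $\Delta_*=28$ as $U\to0$.

## V. Discussion and outlook

The main parameter set of Ref. [8] is $\Omega_{\rm m}=100\omega_{\rm R}$, $\Gamma_{\rm m}=10\omega_{\rm R}$, $Ng_{\pm\pm}=100\omega_{\rm R}$, and $Ng_{+-}=-90\omega_{\rm R}$. We set $J=1$. All numbers below come from substituting these values into the formulas above.

The miscible interval is $|\delta|<190/\pi\approx60.5$. By Result 1, the entire boundary in the $(\lambda,\lambda_{\rm ex})$ plane is exact and continuous for $|\delta|<38.4$. For example, $\delta=0$ and $\sqrt N\lambda_{\rm ex}=25\omega_{\rm R}$ give $\sqrt N\lambda_c\approx12.2\omega_{\rm R}$.

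The canted phase sets in on the ellipse

$$
\frac{N\lambda^2}{808}+\frac{N\lambda_{\rm ex}^2}{612.7}\approx\omega_{\rm R}^2,\qquad\text{with}\quad \cos\varphi=\frac{2\pi}5\frac{\lambda_{\rm ex}}\lambda\quad\text{at }\delta=0 .
$$

At $\delta=0$ this requires $\sqrt N\lambda_{\rm ex}\lesssim16.7\omega_{\rm R}$. The detuning scans of Ref. [8] use $25\omega_{\rm R}$ and $40\omega_{\rm R}$ and therefore do not meet this onset. For $\delta=\lambda_{\rm ex}=0$, the threshold is $\sqrt N\lambda\approx28.4\omega_{\rm R}$, whereas the real homogeneous state becomes unstable only at $38.1\omega_{\rm R}$.

Result 3 also affects one scan shown in Ref. [8]. For $\sqrt N\lambda_{\rm ex}=40\omega_{\rm R}$ and $\sqrt N\lambda=20\omega_{\rm R}$, the transition at negative detuning is reported there as continuous. At the lower edge, however, the state

$$
\psi_+=\sqrt{0.99645}+0.02\cos2z,\qquad \psi_-=0.03+0.07\cos2z
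$$

has $K=0.0106$. The zeroth, first, and second density harmonics contribute $0.00068$, $0.01043$, and $0.00004$ to $E$. Thus $E\approx0.02175$ is smaller than $P^2\approx0.02238$, and the GSS is already ordered. Yet $\chi<0.964$ for all $\delta\le-u_s/2$, and the GSS is homogeneous for very negative $\delta$ by Result 4. Equation (14) then forces a jump along this scan. The trial state has only ${\rm Re}\,\alpha\approx0.015$, which suggests why the jump is easy to miss. In addition, Result 4 shows that continuous transitions are not confined to a bounded interval of transition frequencies.

Several ingredients have precedents. The one-component part of Eq. (10) is the linear threshold of Nagy, Szirmai, and Domokos [1]. Density-coupled binary mixtures in a cavity were recently studied by Lin, Qin, and Liao [9]. The locking of the relative phase at $\pi/2$ by a prescribed Raman field of zero mean is due to Niederberger *et al.* [10], and periodic modulation was examined in Ref. [11]. Mivehvar, Piazza, and Ritsch [12] found self-ordering with a mean relative phase $\pi/2$ for an ideal gas in a cavity. Their linear threshold corresponds to the $\lambda_{\rm ex}=0$ case of Eq. (18). Our estimates (17) and (22) adapt the classical three-term recurrence for Mathieu's equation [13]. The new contributions are the global sharpness of the thresholds in the interacting gas, the plateau and canting angle produced by the two competing couplings, and the results on the order of the transition.

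Some questions remain open. We have not located the discontinuous boundaries at general finite detuning, and the points where the order changes are only bracketed. These points need not be tricritical, since $\mathcal B>0$ does not exclude a jump to a distant state. We have established the canted phase near its onset but have not determined its extent at stronger coupling. All statements concern the mean-field model, so the effects of quantum fluctuations and membrane noise remain to be studied.

In conclusion, the nanomechanically induced NQPT has an exactly computable threshold over explicit parameter ranges and for any number of periods. Its order alternates as the atomic transition frequency is scanned. For dominant Raman coupling it leads to a phase with broken time reversal, whose experimental signatures are a detuning-independent threshold and a relative phase set by the ratio of the two couplings and the populations.

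## References

[1] D. Nagy, G. Szirmai, and P. Domokos, Eur. Phys. J. D **48**, 127 (2008).

[2] K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature **464**, 1301 (2010).

[3] F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[4] B. Vogell *et al.*, New J. Phys. **17**, 043044 (2015).

[5] T. M. Karg *et al.*, Science **369**, 174 (2020).

[6] N. Mann, M. Reza Bakhtiari, A. Pelster, and M. Thorwart, Phys. Rev. Lett. **120**, 063605 (2018).

[7] N. Mann, A. Pelster, and M. Thorwart, New J. Phys. **21**, 113037 (2019).

[8] M. Radonjić, L. Mixa, A. Pelster, and M. Thorwart, *Nanomechanically-induced nonequilibrium quantum phase transition to a self-organized density wave of a Bose-Einstein condensate*, arXiv:2401.18015.

[9] J.-Y. Lin, W. Qin, and R. Liao, arXiv:2601.07772.

[10] A. Niederberger *et al.*, Phys. Rev. Lett. **100**, 030403 (2008).

[11] A. Niederberger, B. A. Malomed, and M. Lewenstein, arXiv:1008.2916.

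[12] F. Mivehvar, F. Piazza, and H. Ritsch, Phys. Rev. Lett. **119**, 063602 (2017).

[13] NIST Digital Library of Mathematical Functions, Chap. 28.
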